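\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\HPT}{H_{\mathrm{PT}}}
\newcommand{\GH}{G_{\mathrm{Hos}}}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact range of the boundary Liouville structure constants]{The exact range of the structure constant formulas for boundary Liouville CFT}
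\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ang, Remy, Sun and Zhu identified the boundary three-point and bulk-boundary structure constants of Liouville conformal field theory with the formulas of Ponsot--Teschner and Hosomichi. They assumed $\gamma\in(0,2)$, positive boundary cosmological constants and the Seiberg bounds. We find the exact set of real parameters on which the two path integrals converge, and we prove the formulas on all of it. This set includes the critical coupling $\gamma=2$, weights equal to $Q$, and negative boundary cosmological constants that may differ from arc to arc. We also remove the Seiberg bound on the sum of the weights. The joint law of the area and the three boundary lengths is locally finite if and only if seven linear inequalities hold. This range is strictly larger than the extended Seiberg range, and on all of it the Ponsot--Teschner formula determines the law.
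\end{abstract}
\maketitle

\section{Introduction}

Liouville conformal field theory (LCFT) was constructed probabilistically on the sphere in \cite{DKRV16} and on the disk in \cite{HRV18}. The construction on the disk covers all couplings $\gamma\in(0,2]$, the endpoint being the theory of central charge $25$. A boundary brings two new structure constants into the theory: the boundary three-point constant $H$ and the bulk-boundary constant $G$. Both enter the conformal bootstrap for bordered surfaces of Guillarmou, Rhodes and Wu \cite{GRW24,GRW26}, where $\gamma<2$ and the boundary cosmological constants are nonnegative.

Formulas for $H$ and $G$ were predicted by Ponsot and Teschner \cite{PT02} and by Hosomichi \cite{Hos01}. Remy and Zhu \cite{RZ22} solved the case without bulk potential, and Ang, Remy and Sun \cite{ARS21} computed the bulk one-point function. The two predictions were then proved by Ang, Remy, Sun and Zhu \cite{ARSZ23} under four hypotheses: $\gamma<2$, each weight is less than $Q$, the boundary cosmological constants are positive, and the weights have a large enough sum. Their paper also continues $H$ to cosmological constants with nonnegative real part, and some distance beyond the last hypothesis.

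In this paper we replace each of the four hypotheses by the optimal one. The theorems of \cite{ARSZ23} are our starting point and are not reproved.

\subsection{Main results}\label{sec:results}
Let
\[\gamma\in(0,2],\qquad b=\tfrac\gamma2,\qquad Q=b+\tfrac1b,\qquad \Delta_\beta=\tfrac\beta2(Q-\tfrac\beta2).\]
For $\gamma<2$ the area and length measures of a field $\phi$ on the upper half plane $\bbH$ are $\cA_\phi=\lim\eps^{\gamma^2/2}e^{\gamma\phi_\eps}d^2z$ and $\cL_\phi=\lim\eps^{\gamma^2/4}e^{b\phi_\eps}dx$. For $\gamma=2$ they are the critical chaos measures, normalized as the limits of $\cA_\phi/(4-2\gamma)$ and $\cL_\phi/(4-2\gamma)$ when $\gamma\uparrow2$.

We consider two settings. In the \emph{three-point setting} there are boundary points $q_1,q_2,q_3$ with real weights $\beta_j\le Q$. Indices are taken modulo $3$, and $L_j$ is the length of the arc from $q_{j-1}$ to $q_j$. Thus $q_j$ separates arcs $j$ and $j+1$. In the \emph{bulk-boundary setting} there is a bulk point of weight $\alpha\le Q$ and a boundary point of weight $\beta=\beta_1\le Q$, and $L=L_1$ is the total boundary length. Weights larger than $Q$ are excluded because they make the area infinite. We write $A$ for the total area and put
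\[a_j=Q-\beta_j,\qquad s=\tfrac12(\beta_1+\beta_2+\beta_3)-Q\quad\text{or}\quad s=\alpha+\tfrac\beta2-Q,\]
according to the setting. Let $\LF$ be the infinite law of the Liouville field with these insertions. An insertion of weight $Q$ is taken in the usual derivative sense; see Definition~\ref{def:LF}. For real $\mu_j$ and $\mu$ set
\begin{equation}\label{eq:HG}
H=\int e^{-A-\mu_1L_1-\mu_2L_2-\mu_3L_3}\,d\LF,\qquad G=\int e^{-A-\mu L}\,d\LF.
\end{equation}
These integrals take values in $(0,\infty]$.

The exact formulas involve the constants
\[(\mu_c,\Lambda)=\Big(\frac1{\sqrt{\sin\pi b^2}},\ \frac{\pi b^{2-2b^2}\Gamma(b^2)}{\Gamma(1-b^2)}\Big)\ \text{ if }\gamma<2,\qquad (\mu_c,\Lambda)=\Big(\sqrt{\frac2\pi},\ \frac\pi2\Big)\ \text{ if }\gamma=2.\]
For $\mu\ge-\mu_c$ let $\theta=\theta(\mu)$ be the unique point of $[0,\frac1\gamma]\cup\ii(0,\infty)$ with
\[\mu=\mu_c\cos(\pi\gamma\theta),\]
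and write $\theta_j=\theta(\mu_j)$. The variable $\sigma$ of \cite{ARSZ23} is $\frac Q2+\theta$. Let $\Gamma_b$ and $S_b$ be the double Gamma and double sine functions. A factor containing signs $\pm$ stands for the product over all choices of signs. Define
\begin{equation}\label{eq:PT}
\HPT=\frac{2\pi\Lambda^{-s/\gamma}\,\Gamma_b(\frac{Q+a_2\pm a_1\pm a_3}2)}{\Gamma_b(Q)\prod_j\Gamma_b(a_j)}\cdot
\frac{\int\prod_{k=1}^4S_b(u_k+r)S_b(-v_k-r)\,\frac{dr}{\ii}}{S_b(\frac{\beta_1}2+\theta_1\pm\theta_2)\,S_b(\frac{\beta_3}2-\theta_1\pm\theta_3)},
\end{equation}
where
\begin{align*}
u&=\big(Q-\tfrac{\beta_2}2+\theta_2,\ Q-\tfrac{\beta_2}2-\theta_2,\ Q-\tfrac{\beta_3}2-\theta_1,\ \tfrac{\beta_3}2-\theta_1\big),\\
v&=\big(Q-\tfrac{\beta_1+\beta_2}2-\theta_1,\ \tfrac{\beta_1-\beta_2}2-\theta_1,\ \theta_3,\ -\theta_3\big),
\end{align*}
and
\begin{equation}\label{eq:Hos}
\begin{split}
\GH={}&2\pi\,2^{\Delta_\beta-2\Delta_\alpha}\Lambda^{-s/\gamma}\frac{\Gamma_b(2Q-\alpha-\frac\beta2)\Gamma_b(\alpha-\frac\beta2)\Gamma_b(Q-\frac\beta2)^3}{\Gamma_b(Q)\Gamma_b(Q-\alpha)\Gamma_b(Q-\beta)\Gamma_b(\alpha)\Gamma_b(\frac\beta2)}\\
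&\times\int e^{-4\pi\ii\theta r}S_b(\tfrac s2\pm r)\,S_b(\tfrac{Q-\alpha}2+\tfrac\beta4\pm r)\,\frac{dr}{\ii}.
\end{split}
\end{equation}
The contours run from $-\ii\infty$ to $\ii\infty$ and separate the pole lattices going left from those going right. For $\gamma<2$ these are the functions of \cite{ARSZ23}, rewritten using $S_b(x)S_b(Q-x)=1$ and a shift of $r$.

If some weights equal $Q$, an exact formula means its limit from weights less than $Q$, after division by $Q-\beta_j$ (or $Q-\alpha$) for each such weight. In \eqref{eq:PT} and \eqref{eq:Hos} this replaces the corresponding factor $1/\Gamma_b(0)$ by $2\pi/\Gamma_b(Q)$.

\begin{theorem}\label{thm:H}
Let $\gamma\in(0,2]$, $\beta_j\le Q$ and $\mu_j\in\R$. Then $H<\infty$ if and only if $s>0$ and
\begin{equation}\label{eq:mu-range}
\mu_j\ge-\mu_c,\qquad \tfrac{\beta_j}2+\Re\theta_j+\Re\theta_{j+1}<Q\qquad\text{for }j=1,2,3.
\end{equation}
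In this case $H=\HPT$.
\end{theorem}

\begin{theorem}\label{thm:G}
Let $\gamma\in(0,2]$, $\alpha,\beta\le Q$ and $\mu\in\R$. Then $G<\infty$ if and only if $s>0$, $\mu\ge-\mu_c$ and $\frac\beta2+2\Re\theta<Q$. In this case $G=\GH$.
\end{theorem}

The two endpoints $\gamma=2$ and $\beta_j=Q$ belong together: a quantum typical point has weight $\gamma$, and $\gamma=Q$ when $\gamma=2$. The second inequality in \eqref{eq:mu-range} comes from poles of the kind that Teschner \cite{Tes00} interpreted as bound states.

When $s\le0$ the integrals \eqref{eq:HG} diverge because of small surfaces, but one can still ask for the joint law of the area and the lengths. In the three-point setting this is, up to a constant, the law for the thick quantum triangles of \cite{ASY22}. In \cite{ARSZ23} the function $H$ is given a probabilistic meaning for $-s<\gamma\wedge\frac2\gamma\wedge\min_ja_j$. The moments of the total masses used in \cite{HRV18,RZ22} exist under the extended Seiberg bound
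\begin{equation}\label{eq:extended}
-s<\tfrac2\gamma\wedge\min_ja_j,
\end{equation}
which is optimal for that purpose \cite{RZ22,Hua23}. For the joint law one can go much further. Here $\N$ contains $0$.

\begin{theorem}\label{thm:moments}
Let $\gamma\in(0,2]$, let all weights be at most $Q$, and let $\mu_j,\mu>0$.
\begin{enumerate}
\item For $n\in\N^3$ put $w_j=\frac{\gamma n_j}2\wedge\frac2\gamma$. The integral $\int\prod_jL_j^{n_j}e^{-A-\sum_j\mu_jL_j}\,d\LF$ is finite if and only if
\begin{equation}\label{eq:Sn}
s+w_1+w_2+w_3>0,\qquad s+a_j+w_{j+2}>0,\qquad s+a_j+a_{j+1}>0\qquad(j=1,2,3).
\end{equation}
In this case it equals $\prod_j(-\partial_{\mu_j})^{n_j}\HPT$.
\item For $n\in\N$ put $w=\frac{\gamma n}2\wedge\frac2\gamma$. The integral $\int L^ne^{-A-\mu L}\,d\LF$ is finite if and only if $s+w>0$ and $s+a_1>0$. In this case it equals $(-\partial_\mu)^n\GH$.
\end{enumerate}
If the weights lie on a polar hyperplane of $\HPT$ or $\GH$, the derivative means its limit along generic weights. The existence of this limit is part of the assertion.
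\end{theorem}

\begin{theorem}\label{thm:law}
Let $\gamma\in(0,2]$ and let all weights be at most $Q$. The law of $(A,L_1,L_2,L_3)$ under $\LF$ is finite on compact subsets of $(0,\infty)^4$ if and only if
\begin{equation}\label{eq:radon}
\beta_1+\beta_2+\beta_3>\gamma-\tfrac8\gamma,\qquad \beta_j<\beta_k+\beta_l+\tfrac4\gamma,\qquad\beta_j+\beta_k<\beta_l+2Q
\end{equation}
whenever $\{j,k,l\}=\{1,2,3\}$. In the bulk-boundary setting the law of $(A,L)$ is finite on compact subsets of $(0,\infty)^2$ if and only if $\alpha+\frac\beta2>\frac\gamma2$ and $\alpha>\frac\beta2$. In these ranges the laws are determined by $\HPT$ and $\GH$ through Theorem~\ref{thm:moments}.
\end{theorem}

For comparison with \eqref{eq:extended}, condition \eqref{eq:radon} reads
\[-s<\tfrac6\gamma\wedge\min_j(a_j+\tfrac2\gamma)\wedge\min_j(a_j+a_{j+1}).\]
For instance $\beta_1=\beta_2=\beta_3=0$, the Liouville field without insertions, satisfies \eqref{eq:radon} for every $\gamma$ and never satisfies \eqref{eq:extended}.

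\subsection{Overview of the proof}
\begin{itemize}
\item[Step 1] We let $\gamma\uparrow2$. Local convergence of the chaos measures is known \cite{APS19,Pow21}, so the task is to show that no area escapes to the boundary. We use a barrier estimate of the type standard for critical chaos \cite{DRSV14a,DRSV14b}, made uniform in $\gamma$. Related statements are the finiteness of the critical area in \cite{HRV18} and the convergence of quantum disks in \cite{AHPS21}.
\item[Step 2] We continue the formulas in the weights. The telescoping argument comes from \cite{KRV20,ARSZ23}. What lets it reach the whole range \eqref{eq:Sn} is a bound on mixed moments of the three lengths, together with a linear program whose dual gives \eqref{eq:Sn}. Weights equal to $Q$ are reached through Williams' path decomposition.
\item[Step 3] We show that \eqref{eq:Sn} is necessary. A surface with zero mode $-m$ can grow a macroscopic bubble at $q_j$ at cost $e^{-a_jm}$, which lengthens two arcs. It can grow one at an unmarked boundary point at cost $e^{-2m/\gamma}$, which lengthens one arc. Each inequality in \eqref{eq:Sn} corresponds to a combination of bubbles.
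\item[Step 4] We continue the formulas in the $\mu_j$. By Landau's theorem, the Laplace transform of a positive measure converges up to its first real singularity. We locate this singularity on the exact formulas.
\end{itemize}

\subsection{Outlook}
All weights in this paper are real, and we do not determine the largest complex domain of weights on which a regularized path integral converges. We do not treat the reflection coefficient. Complex cosmological constants cause no difficulty. Absolute convergence of \eqref{eq:HG} depends only on their real parts, and the formulas extend to the interior of the resulting tube by analytic continuation.

\subsection{Outline of the paper}
Section~\ref{sec:def} contains definitions and basic estimates. Steps 1, 2 and 3 occupy Sections~\ref{sec:crit}, \ref{sec:weights} and \ref{sec:lower}. Section~\ref{sec:proof} carries out Step 4 and proves the theorems. The properties of $\HPT$ and $\GH$ that we use are in Appendix~\ref{sec:special}.

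\section{Definitions and basic estimates}\label{sec:def}

\subsection{Gaussian multiplicative chaos}
Let $h$ be the free boundary Gaussian free field (GFF) on $\bbH$ with covariance
\[G_\bbH(z,w)=-\log(|z-w||z-\bar w|)+2\log|z|_++2\log|w|_+,\qquad |z|_+=|z|\vee1.\]
Write $h_r(x)$ for its average on $\partial B_r(x)\cap\bbH$, and put $\tilde h=h-2Q\log|\cdot|_+$. The joint law of $\cA_{\tilde h}$ and $\cL_{\tilde h}$ is invariant under $z\mapsto-1/z$. For $\gamma<2$ set $\bar\cA=\cA/(4-2\gamma)$ and $\bar\cL=\cL/(4-2\gamma)$. We use the following known facts.
\begin{itemize}
\item[(F1)] As $\gamma\uparrow2$, the measures $\bar\cA_h$ on $\bbH$ and $\bar\cL_h$ on $\R$ converge vaguely in probability to the critical measures, which have no atoms \cite{APS19,HP21,Pow21}.
\item[(F2)] For $\gamma\in(0,2]$, the $\cL_h$-mass of a compact interval and the $\cA_h$-mass of a compact square in $\bbH$ have moments of all orders in $(-\infty,4/\gamma^2)$ \cite{BP,DRSV14b,Pow21}. For $\gamma<2$, $\cA_{\tilde h}(\bbH)$ has a moment of some positive order \cite{HRV18}.
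\item[(F3)] For $\gamma<2$ let $M$ be the total mass, normalized to have mean one, of the chaos $e^{bX}$ of the field $X$ on the unit circle with covariance $-2\log|z-w|$. Then $\E[M^p]=\Gamma(1-pb^2)\Gamma(1-b^2)^{-p}$ for $p<b^{-2}$ \cite{Rem20}.
\end{itemize}
Adding a continuous function $g$ to the field multiplies the measures by $e^{\gamma g}$ and $e^{bg}$. This rule and the coordinate change rule hold at $\gamma=2$ by (F1). The next proposition is proved in Section~\ref{sec:unif}.

\begin{proposition}\label{prop:unif}
Uniformly in $\gamma\in[\frac32,2)$ the following hold.
\begin{enumerate}
\item For each real $p<1$, $\E[\bar\cL_{\tilde h}(\R)^p]$ is bounded.
\item $\E[\bar\cA_{\tilde h}(\bbH)^{1/5}]$ is bounded, and $\bar\cA_{\tilde h}(\bbH\setminus D)\to0$ in probability as the compact set $D$ exhausts $\bbH$.
\end{enumerate}
\end{proposition}

By Fatou's lemma the critical total area also has a moment of order $\frac15$.

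\subsection{The Liouville field with weights at most $Q$}
In the three-point setting take $(q_1,q_2,q_3)=(-\frac12,0,\frac12)$. In the bulk-boundary setting take $q_0=\ii/2$ and $q_1=0$, and put $\beta_0=\alpha$ and $a_0=2(Q-\alpha)$. We call the marked boundary points \emph{corners}. Suppose first that all weights are less than $Q$, and let
\[\psi=\tilde h+\sum_{j\ge1}\tfrac{\beta_j}2G_\bbH(\cdot,q_j)+\alpha G_\bbH(\cdot,q_0),\]
where the last term is present only in the bulk-boundary setting.

Fix $\rho=\frac1{20}$. Let $B_i=B_\rho(q_i)$, $t_i(z)=\log^+(\rho/|z-q_i|)$ and $X^i_t=h_{\rho e^{-t}}(q_i)-h_\rho(q_i)$. A covariance computation shows that the processes $X^i$ and the field $h^\perp=h-\sum_iX^i_{t_i(\cdot)}$ are independent. With $Y^i_t=X^i_t-(Q-\beta_i)t$ we have
\begin{equation}\label{eq:psi}
\psi=h^\perp-2Q\log|\cdot|_++f+\sum_i\big(Y^i_{t_i(\cdot)}+Qt_i(\cdot)\big),
\end{equation}
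where $f$ is deterministic, bounded, continuous and linear in the weights. The representation \eqref{eq:psi} remains valid if we add real marked points of weight $0$, as long as all the balls are disjoint and lie in the unit disk.

Let $P^a$ be the law of $(B_{2t}-at)_{t\ge0}$, where $B$ is a standard Brownian motion. At a corner $Y^i$ has law $P^{a_i}$. At the bulk point $(Y^0_{2t})_{t\ge0}$ has law $P^{a_0}$, and we leave this time change implicit from now on. For $a\ge0$ and $m>0$ let $P^{a,m}$ be the law of
\begin{equation}\label{eq:williams}
Y_t=B_{2t}+at\quad(t\le\tau),\qquad Y_{\tau+t}=m-|\mathbf B_{2t}+at\mathbf e|\quad(t\ge0).
\end{equation}
Here $\tau$ is the hitting time of $m$, $\mathbf B$ is an independent three-dimensional Brownian motion and $\mathbf e$ is a unit vector. By \cite{Wil74,RP81},
\begin{equation}\label{eq:disint}
P^a=\int_0^\infty ae^{-am}P^{a,m}\,dm\qquad(a>0).
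\end{equation}

\begin{definition}\label{def:LF}
For weights at most $Q$ define $\psi$ by \eqref{eq:psi}, with the following change. If $\beta_i=Q$, then $Y^i$ is sampled from the infinite measure $\int_0^\infty P^{0,m}dm$ at a corner, and from twice this measure at the bulk point. Sample $c$ independently from $\cK e^{sc}dc$, where
\[\cK=\prod_{j<k}|q_j-q_k|^{\Delta_{\beta_j}+\Delta_{\beta_k}-\Delta_{\beta_l}-\beta_j\beta_k/2}\qquad\text{or}\qquad\cK=2^{\alpha\beta-2\Delta_\alpha-\Delta_\beta}\]
according to the setting, $l$ being the third index. Then $\LF$ is the law of $\psi+c$.
\end{definition}

This treatment of the weight $Q$ follows \cite{DKRV17,ASY22}. By M\"obius covariance, the constant $\cK$ makes \eqref{eq:HG} agree with the definitions in \cite{ARSZ23}, where the points are $(0,1,\infty)$ and $(\ii,0)$. Our input is then the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{ARSZ23}}]\label{thm:ARSZ}
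Let $\gamma\in(0,2)$ and $s>0$. Suppose that all weights are less than $Q$ and all boundary cosmological constants are positive. Then $H=\HPT$ and $G=\GH$, with either choice of sign for each $\theta_j$.
\end{theorem}

We treat the two settings together. For a multi-index $n$ indexed by the arcs, let $Z_n(\mu)$ be the integral in Theorem~\ref{thm:moments}. Say that a set $\cI$ of corners \emph{covers} an arc if it contains an endpoint of that arc. The conditions in both parts of Theorem~\ref{thm:moments} then take the form
\begin{equation}\label{eq:cover}
s+\sum_{i\in\cI}a_i+\sum_{j\text{ not covered by }\cI}w_j>0\qquad\text{for every set $\cI$ of corners.}
\end{equation}
From now on $x=(A,(L_j))$ denotes the masses of $\psi$, without the zero mode. Thus $Z_n(\mu)$ is $\cK$ times the integral of $\Phi_s(x)$ against the law of $\psi$, where
\[\Phi_s(x)=\int_\R e^{sc}\prod_j(e^{bc}L_j)^{n_j}\exp\Big(-e^{\gamma c}A-e^{bc}\sum_j\mu_jL_j\Big)dc.\]
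For $D\subset\overline\bbH$ put $T(D)=\cA_\psi(D)^{1/2}+\cL_\psi(D\cap\R)$, which is subadditive in $D$. Let $T=A^{1/2}+\sum_jL_j$.

\subsection{Three estimates}
\begin{lemma}\label{lem:Phi}
Let $\mu_j>0$ and $0\le p_j\le n_j$. Let $s\in\C$ satisfy $\omega:=\sum_jp_j+\Re s/b>0$. Then, locally uniformly in $s$ and $\gamma$,
\[|\Phi_s(x)|+\sum_k|x_k\partial_{x_k}\Phi_s(x)|\le CT^{-\omega}\prod_jL_j^{p_j}.\]
\end{lemma}
\begin{proof}
The integrand and its images under $x_k\partial_{x_k}$ are bounded by $Ce^{(\Re s+b\sum n_j)c}\exp(-\delta e^{bc}T)\prod_jL_j^{n_j}$ for some $\delta>0$. Integrate in $c$ and use $L_j\le T$.
\end{proof}

Let $W_0=[-\frac14,\frac14]\times[\frac14,\frac34]$. For $t\ge0$ let $\mathbb A_i(t)=\{z:e^{-t-2}\le|z-q_i|/\rho\le e^{-t}\}$. This annulus contains the square $W_i(t)=q_i+\rho e^{-t}W_0$.

\begin{lemma}\label{lem:annulus}
There are functions $\xi_{i,t},\xi'_{i,t}$ of $h^\perp$ such that
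\[T(\mathbb A_i(t))\le\xi_{i,t}\max_{[t,t+2]}e^{bY^i},\qquad \cA_\psi(W_i(t))^{1/2}\ge\frac1{\xi'_{i,t}}\min_{[t,t+2]}e^{bY^i}.\]
If $q_i\in\R$, the lower bound also holds for the length of each of the two intervals of $\mathbb A_i(t)\cap\R$. Some positive moment of $\xi_{i,t}$ and all positive moments of $\xi'_{i,t}$ are bounded, uniformly in $t$, in bounded sets of weights and in the positions of any added points. For the measures $\bar\cA,\bar\cL$ the bound on $\xi_{i,t}$ is also uniform in $\gamma\in[\frac32,2)$.
\end{lemma}
\begin{proof}
Change coordinates by $z\mapsto q_i+\rho e^{-t}z$. On $e^{-2}\le|z|\le1$ the field \eqref{eq:psi} becomes
\[Y^i_{t-\log|z|}+h^{\rm lat}(z)+h_\rho(q_i)+O(1),\]
where $h^{\rm lat}$ is the rescaled GFF minus its circle averages. At a boundary point $h^{\rm lat}$ has the law of $h-h_{|\cdot|}(0)$. The variables $h_\rho(q_i)$ and $\max_{e^{-2}\le r\le1}|h_r(0)|$ have all exponential moments. The claims therefore follow from (F2), Proposition~\ref{prop:unif} and H\"older's inequality. Near the bulk point $h$ can be written as a whole-plane GFF plus a smooth Gaussian field, and the same argument applies.
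\end{proof}

Suppose $\beta_i<Q$. For small $\lambda>0$, the expectation of $\max_{[k,k+2]}e^{\lambda bY^i}$ decays exponentially in $k$. Summing over annuli gives, for some $\delta>0$,
\begin{equation}\label{eq:ball}
\E\big[T(B_{\rho e^{-r}}(q_i))^\lambda\big]\le Ce^{-\delta r}.
\end{equation}
This has the same uniformity as Lemma~\ref{lem:annulus}, provided $Q-\beta_i$ stays away from $0$.

\begin{lemma}\label{lem:radial}
Let $Y$ have law $P^{a,m}$ and let $\lambda>0$. Uniformly in $m>0$ and in bounded sets of $a\ge0$,
\[\E\sum_{k\in\N}\max_{[k,k+2]}e^{\lambda(Y-m)}\le C,\qquad \E\max_{[\tau,\tau+2]}e^{\lambda|Y-m|}\le C.\]
The same holds if, after time $\tau$, $Y-m$ is instead an independent process of law $P^Q$.
\end{lemma}
\begin{proof}
The second bound is clear. For the first, the times after $\tau$ contribute at most a constant times
\[\sum_k\E\max_{t\in[k,k+1]}e^{-\lambda|\mathbf B_{2t}+at\mathbf e|}\le C\sum_k(1+k)^{-3/2},\]
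because the density of $\mathbf B_{2k}$ is $O(k^{-3/2})$. For $P^Q$ the series is geometric.

For the times before $\tau$ let $g_t=\exp(\lambda(B_{2t}+at-m))$, $t\ge0$. By the Markov property their contribution is at most
\[C\,\E\sum_{k<\tau}g_k\le C\,\E\int_0^{\tau+1}g_t\,dt.\]
It\^o's formula gives $(\lambda^2+a\lambda)\E\int_0^\tau g_t\,dt\le1$, and the integral over $[\tau,\tau+1]$ has bounded mean.
\end{proof}

By Lemmas~\ref{lem:annulus} and \ref{lem:radial}, the masses $A$ and $L_j$ are finite and positive almost everywhere, also when some weights equal $Q$.

\section{The critical coupling}\label{sec:crit}

\subsection{Uniform bounds: proof of Proposition~\ref{prop:unif}}\label{sec:unif}
All constants in this proof are independent of $\gamma\in[\frac32,2)$.

\smallskip\noindent\emph{The boundary.} Transported to the disk, $\tilde h$ is on the circle the sum of the field $X$ of (F3), a Gaussian constant and a bounded function. Moreover $(4-2\gamma)\Gamma(1-b^2)\to2$ as $\gamma\uparrow2$. So (1) follows from (F3) and H\"older's inequality.

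\smallskip\noindent\emph{The interior.} We claim that
\begin{equation}\label{eq:interior}
\E[\bar\cA_h(W_0)^{3/4}]\le C.
\end{equation}
Let $\eta:[0,1]\to W_0$ be the Hilbert curve. It is $\frac12$-H\"older and sends Lebesgue measure to normalized area. For $u,v\in[0,1]$,
\[\gamma^2\E[h_\eps(\eta(u))h_\eps(\eta(v))]\ge-\tfrac{\gamma^2}2\log(|u-v|\vee\eps^2)-C\ge b^2\E[h_{\eps^2}(u)h_{\eps^2}(v)]-C'.\]
Apply Kahane's convexity inequality (see \cite{BP}) to the concave function $y^{3/4}$ and let $\eps\to0$. This gives $\E[\cA_h(W_0)^{3/4}]\le C\E[\cL_h([0,1])^{3/4}]$, and (1) yields \eqref{eq:interior}.

\smallskip\noindent\emph{The boundary layer.} By inversion symmetry it suffices to prove (2) in the unit half-disk. The field $h(8\,\cdot)-h_8(0)$ has the law of $h$. It is therefore enough to prove (2) for $h$ on $[-\frac18,\frac18]\times(0,\frac14]$, with a moment of order slightly larger than $\frac15$. This region is covered by the squares
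\[W(y,k)=y+e^{-k}W_0,\qquad k\ge1,\quad y\in\tfrac12e^{-k}\mathbb Z\cap[-\tfrac14,\tfrac14].\]
Let $\Sigma_{k_0}$ be the sum of $\bar\cA_h(W(y,k))$ over all these squares with $k\ge k_0$.

If $y\in\R$ and $B_r(y)$ lies in the unit disk, then $h-h_r(y)$ on $B_r(y)$ is a rescaled copy of $h$ on the unit half-disk. It is independent of the averages of $h$ on the concentric semicircles of radius at least $r$ in the unit disk. Put $V_t(y)=h_{e^{-t}}(y)-2t$, and for $R\ge0$ let
\[E_R=\{V_t(y)\le R+2\log(2+t)\text{ for all }|y|\le\tfrac14,\ t\ge1\}.\]
Let $I$ be an interval of length $e^{-k}$ centered in $[-\frac14,\frac14]$. The independence above, applied at the center of $I$ with $r=\frac32e^{-k}$, gives
\[\E\max_{y\in I,\,t\in[k,k+1]}e^{V_t(y)}\le Ce^{-k}.\]
Markov's inequality and a union bound give $\P(E_R^c)\le Ce^{-R}\sum_k(2+k)^{-2}\le Ce^{-R}$.

Since $Q\ge2$, scaling gives $\bar\cA_h(W(y,k))\le e^{\gamma V_k(y)}A'$. Here $A'$ has the law of $\bar\cA_h(W_0)$ and is independent of $(V_t(y))_{1\le t\le k}$. Take $p=\frac9{8\gamma}\in(\frac9{16},\frac34]$ and $R_k=R+2\log(2+k)$. By subadditivity and \eqref{eq:interior},
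\[\E[\Sigma_{k_0}^p;E_R]\le C\sum_{k\ge k_0}\sum_y\E\big[e^{\frac98V_k(y)};\ \max_{[1,k]}V(y)\le R_k\big].\]
Under the probability density $e^{V_k(y)+k}$, the process $V(y)$ has the law of $(B_{2t})_{1\le t\le k}$. There are $O(e^k)$ values of $y$, so the inner sum is at most
\[C\,\E\big[e^{B_{2k}/8};\ \max_{1\le t\le k}B_{2t}\le R_k\big]\le CR_ke^{R_k/8}k^{-3/2}.\]
In the last step we used that Brownian motion killed at $0$ has transition density at most $Czz't^{-3/2}$ from $z$ to $z'$ in time $t$. Summing over $k$ gives $\E[\Sigma_{k_0}^p;E_R]\le Ce^{R/4}k_0^{-1/8}$. Hence
\[\P(\Sigma_{k_0}>u)\le Ce^{-R}+Ce^{R/4}k_0^{-1/8}u^{-p}.\]
Letting $k_0\to\infty$ and then $R\to\infty$ proves the convergence in (2). Taking $k_0=1$ and $e^R=u^{1/4}$ gives $\P(\Sigma_1>u)\le Cu^{-1/4}$ for $u\ge1$, which proves the moment bound.\qed

\subsection{The formulas at $\gamma=2$}
\begin{proposition}\label{prop:crit}
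Theorem~\ref{thm:ARSZ} holds for $\gamma=2$.
\end{proposition}
\begin{proof}
Fix weights less than $2$ such that $s>0$ at $\gamma=2$. They satisfy the hypotheses of Theorem~\ref{thm:ARSZ} for $\gamma$ close to $2$. Let $\eps=4-2\gamma$, and let $\bar x=x/\eps$ be the normalized masses of $\psi$ at coupling $\gamma$.

As $\gamma\uparrow2$, $\bar x$ converges in probability to the vector of critical masses. Indeed, small balls around the marked points carry uniformly small mass by \eqref{eq:ball}. Outside these balls $\psi-\tilde h$ is bounded, so the area near the boundary is uniformly small by Proposition~\ref{prop:unif}. The remaining area converges by (F1). The remaining lengths converge by (F1), applied in the coordinates $z$ and $-1/z$.

The hypotheses force all weights to be positive, so $\psi\ge\tilde h-C$. Lemma~\ref{lem:Phi} with $n=0$ gives $\Phi_s(\bar x)\le C\bar\cL_{\tilde h}(\R)^{-s/b}$, which is bounded in $L^2$ by Proposition~\ref{prop:unif}. Hence $\cK\E[\Phi_s(\bar x)]$ converges to the critical value of $Z_0(\mu)$.

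On the other hand, shifting $c$ by $\frac1\gamma\log\eps$ gives
\[\cK\E[\Phi_s(\bar x)]=\eps^{s/\gamma}Z_0(\mu/\sqrt\eps)\]
at coupling $\gamma$. By Theorem~\ref{thm:ARSZ} this is the exact formula with $(\mu_c,\Lambda)$ replaced by $(\sqrt\eps\,\mu_c,\Lambda/\eps)$. This pair tends to $(\sqrt{2/\pi},\pi/2)$. The rest of the formula is continuous in $b$ by Lemmas~\ref{lem:PT} and \ref{lem:Hos}.
\end{proof}

\section{Continuation in the weights}\label{sec:weights}
In this section $\gamma\in(0,2]$, $n$ and $\mu_j>0$ are fixed.

\subsection{Mixed moments of the lengths}
Given exponents $p_j\ge0$ and a corner $i$, let $p(i)$ be the sum of $p_j$ over the arcs ending at $q_i$. In the bulk-boundary setting the single arc is counted once. Call $p$ \emph{admissible} if $p_j<4/\gamma^2$ for every arc and, at every corner, either $p(i)=0$ or $bp(i)<a_i$.

\begin{lemma}\label{lem:mixed}
Let $p$ be admissible for given weights at most $Q$. Then $\E\prod_jL_j^{p_j}$ is bounded over all sufficiently close weights that are less than $Q$.
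\end{lemma}
\begin{proof}
Discard the arcs with $p_j=0$. A slightly larger multiple of $p$ is still admissible, so by H\"older's inequality we may add a Gaussian constant to $h$. We normalize $h$ to have mean zero on a small circle around $2\ii$.

Partition each arc into intervals $P$. At each end $q_i$ use the intervals on which $k<t_i\le k+1$, for $k\in\N$, and say that they have level $k(P)=k$. Cut the rest of the arc into finitely many short intervals of level $0$, using the coordinate $-1/z$ near $\infty$. Let $U(P)$ be the half-disk concentric with $P$ of diameter $\frac{11}{10}|P|$. Its diameter lies in the same arc as $P$, so half-disks belonging to different arcs are disjoint. For every $\eps>0$,
\begin{equation}\label{eq:split}
L_j^{p_j}\le C_\eps\sum_{P\subset\text{arc }j}e^{\eps k(P)}\cL_\psi(P)^{p_j}.
\end{equation}

Choose one interval $P_j$ in each arc. By the domain Markov property, $h=\mathfrak h+\sum_jh^{P_j}$ with independent summands. Here $h^P$ is a GFF on $U(P)$ which is zero on the semicircle and free on the diameter, and $\mathfrak h$ is smooth near each $P_j$. Then $\cL_\psi(P)\le e^{b\zeta_P}M_P$, where
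\[M_P=|P|^{-bQ}\cL_{h^P}(P),\qquad\zeta_P=\max_P(\psi-h^P)+Q\log|P|.\]
The law of $M_P$ does not depend on $P$, and $\E[M_P^{p_j}]<\infty$ by (F2). The $\zeta_{P_j}$ are functions of $\mathfrak h$. Hence
\[\E\prod_j\cL_\psi(P_j)^{p_j}\le C\,\E\prod_je^{bp_j\zeta_{P_j}}.\]
If $P$ has level $k$ at $q_i$, then $\zeta_P-Y^i_k=\max_P(h-h^P)-X^i_k+O(1)$. By scale invariance, its exponential moments of every order are bounded uniformly in $k$. For the finitely many other intervals, $\zeta_P$ has all exponential moments.

By H\"older's inequality it remains to bound $\E\prod_j\exp(\lambda_jY^{i_j}_{k(P_j)})$, where $\lambda_j$ is slightly larger than $bp_j$. The product runs over the intervals $P_j$ that belong to an end $q_{i_j}$. The expectation factorizes over the corners. At a corner there are at most two factors, and for $k\le k'$
\[\E\, e^{\lambda Y^i_k+\lambda'Y^i_{k'}}=\exp\big(k(\lambda+\lambda')(\lambda+\lambda'-a_i)+(k'-k)\lambda'(\lambda'-a_i)\big).\]
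A single factor corresponds to $\lambda=0$. By admissibility this decays exponentially in $k'$. So there is $\delta>0$ with
\[\E\prod_j\cL_\psi(P_j)^{p_j}\le Ce^{-\delta\sum_jk(P_j)},\]
locally uniformly in the weights. Now take $\eps<\delta$ in \eqref{eq:split} and sum.
\end{proof}

\begin{lemma}\label{lem:LP}
If the weights are at most $Q$ and \eqref{eq:cover} holds, there is an admissible $p$ with $p_j\le n_j$ and $s+b\sum_jp_j>0$.
\end{lemma}
\begin{proof}
Maximize $\sum_jy_j$ subject to $0\le y_j\le w_j$ and $y(i)\le a_i$. It suffices to show that the maximum exceeds $-s$, since we can then take $p=(1-\eps)y/b$. In the bulk-boundary setting the maximum is $w\wedge a_1>-s$.

In the three-point setting, linear programming duality shows that the maximum equals
\[\min_{z\in[0,1]^3}\ \sum_ja_jz_j+\sum_jw_j(1-z_{j-1}-z_j)_+.\]
The function is affine on each cell cut out of the cube by the planes $z_{j-1}+z_j=1$, so its minimum is attained at a vertex of a cell. These vertices are the points of $\{0,1\}^3$ and $(\frac12,\frac12,\frac12)$. At the former the value exceeds $-s$ by \eqref{eq:cover}. At the latter it is $\frac12\sum_ja_j=\frac Q2-s$.
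\end{proof}

\subsection{Analyticity}
Let $D_n$ be the set of weights less than $Q$ that satisfy \eqref{eq:cover}. It is open and convex, and it contains all weights less than $Q$ with $s>0$.

\begin{proposition}\label{prop:analytic}
$Z_n(\mu)$ is finite and real analytic in the weights on $D_n$.
\end{proposition}
\begin{proof}
Fix a point $\beta\in D_n$ and take $p$ from Lemma~\ref{lem:LP}. For $r\in\N$ let $x^r$ be the vector of masses of $\psi$ outside the balls $B_{\rho e^{-r}}(q_i)$, so that $x^r\uparrow x$. Let $T_0$ be the value of $T$ at $x^0$. It has all negative moments by (F2).

Let $z$ be a small complex perturbation of the weights, and $s(z)$ the corresponding value of $s$. By Lemma~\ref{lem:Phi}, $\Phi_{s(z)}$ and its derivatives in $\log x_k$ are bounded on the box between $x^0$ and $x$ by
\[\Psi=C(1+T_0^{-1})^C\prod_jL_j^{p_j}.\]
Apply Lemma~\ref{lem:mixed} to a slightly larger multiple of $p$ and use H\"older's inequality. This gives $\Psi\in L^{1+2\eps}$ for some $\eps>0$. Thus $Z_n(\mu)<\infty$ and $\cK\E[\Phi_s(x^r)]\to Z_n(\mu)$. Both statements hold at every point of $D_n$. Moreover
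\[|\Phi_{s(z)}(x^{r+1})-\Phi_{s(z)}(x^r)|\le2\Psi\cdot\Big(1\wedge\sum_k\frac{x_k-x_k^r}{x_k^0}\Big).\]
By \eqref{eq:ball} and (F2), a small moment of the sum decays exponentially in $r$. So does every positive moment of the bounded factor in parentheses. Therefore, for some $\delta>0$,
\begin{equation}\label{eq:telescope}
\|\Phi_{s(z)}(x^{r+1})-\Phi_{s(z)}(x^r)\|_{L^{1+\eps}}\le Ce^{-\delta r}.
\end{equation}

Put
\[N_r(z)=\sum_{j\ge1}\tfrac{z_j}2h_{\rho e^{-r}}(q_j)+z_0h_{\rho e^{-r}}(q_0),\qquad\mathcal E_r(z)=\exp\big(N_r(z)-\tfrac12\E[N_r(z)^2]\big),\]
where $z_0$ is present only in the bulk-boundary setting. The function $I_r(z)=\E[\mathcal E_r(z)\Phi_{s(z)}(x^r)]$ is holomorphic near $0$. For real $z$, weighting by $\mathcal E_r(z)$ changes the weights from $\beta$ to $\beta+z$ outside the balls of radius $\rho e^{-r}$. This follows from the Cameron--Martin theorem and the mean value property of $G_\bbH$. Hence $I_r(z)$ tends to the value of $Z_n(\mu)/\cK$ at $\beta+z$.

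For the same reason $\mathcal E_r$ can be replaced by $\mathcal E_{r+1}$ in $I_r$, first for real $z$ and then for complex $z$. The norm of $\mathcal E_{r+1}(z)$ in the dual of $L^{1+\eps}$ is at most $e^{C|z|^2(r+1)}$. So \eqref{eq:telescope} gives
\[|I_{r+1}(z)-I_r(z)|\le Ce^{C|z|^2(r+1)-\delta r}.\]
Thus $I_r$ converges uniformly on a complex neighborhood of $0$.
\end{proof}

\subsection{Weights equal to $Q$}
\begin{proposition}\label{prop:Q}
Let the weights $\beta_i\le Q$ satisfy \eqref{eq:cover}, and let $J$ be the set of marked points of weight $Q$. Then $Z_n(\mu)<\infty$. If weights $\beta'_i<Q$ tend to $\beta_i$, the corresponding integrals satisfy
\[Z'_n(\mu)\Big/\prod_{i\in J}(Q-\beta'_i)\longrightarrow Z_n(\mu).\]
\end{proposition}
\begin{proof}
We may assume $J\neq\emptyset$. Primes refer to the weights $\beta'$. By \eqref{eq:disint} the left side is
\begin{equation}\label{eq:mint}
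\cK'\int_{(0,\infty)^J}e^{-\sum_{i\in J}a_i'm_i}\,\E'_m[\Phi_{s'}(x)]\,dm,
\end{equation}
times $2$ if $J$ contains the bulk point. Under $\E'_m$ the process $Y^i$ has law $P^{a_i',m_i}$ for $i\in J$. By Definition~\ref{def:LF}, the same expression at $\beta'=\beta$ is $Z_n(\mu)$.

Take $p$ from Lemma~\ref{lem:LP} for the weights $\beta$. At a corner in $J$ admissibility forces $p(i)=0$. So $\prod_jL_j^{p_j}$ involves no $Y^i$ with $i\in J$. By Lemma~\ref{lem:mixed} it is bounded in $L^{1+2\eps}$ for some $\eps>0$, uniformly in $m$ and in $\beta'$ near $\beta$. Next apply the lower bound of Lemma~\ref{lem:annulus} at the time $\tau$ of $Y^i$, which is independent of $h^\perp$. With Lemma~\ref{lem:radial} it shows that all positive moments of $e^{bm_i}/T$ are uniformly bounded. Lemma~\ref{lem:Phi} now gives, for some $\delta>0$,
\begin{equation}\label{eq:dom}
\E'_m\big[\Phi_{s'}(x)^{1+\eps}\big]\le Ce^{-\delta\max_im_i}.
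\end{equation}

Fix $m$. Couple the fields by using the same $h^\perp$, the same $X^i$ for $i\notin J$, and the same Brownian motions in \eqref{eq:williams} for $i\in J$. The hitting time in \eqref{eq:williams} increases to its value at $a=0$ as $a\downarrow0$. So all $Y^i$ converge locally uniformly, and the masses outside small balls around the marked points converge.

The masses inside the small balls are uniformly small in probability. For $i\notin J$ this is \eqref{eq:ball}. For $i\in J$ it follows from Lemma~\ref{lem:annulus}, because the hitting times are tight and the series for the times after $\tau$ in the proof of Lemma~\ref{lem:radial} converges uniformly in $a$. Hence $x$ converges in probability. By \eqref{eq:dom} the expectations converge for each $m$, and dominated convergence applies to \eqref{eq:mint}.
\end{proof}

\section{A lower bound for surfaces with bubbles}\label{sec:lower}

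\begin{proposition}\label{prop:lower}
Let $\gamma\in(0,2]$ and let all weights be at most $Q$. Let $\cI$ be a set of corners, and split the arcs not covered by $\cI$ into two sets $\cS$ and $\cU$. Suppose that $\cI$ and $\cS$ are not both empty. For $m\ge1$ and $\delta>0$ let $F_m$ be the event
\[\delta\le e^{-\gamma m}A\le\tfrac1\delta,\qquad\delta\le e^{-bm}L_j\le\tfrac1\delta\ \ (j\notin\cU),\qquad\delta\le L_j\le\tfrac1\delta e^{bm}\ \ (j\in\cU).\]
There are $\delta,c_0>0$ such that, for all $m\ge1$, the law of $\psi$ gives $F_m$ mass at least
\[c_0\exp\Big(-m\Big(\sum_{i\in\cI}a_i+\tfrac2\gamma|\cS|\Big)\Big).\]
\end{proposition}
\begin{proof}
Restrict the law of $\psi$ to the event that $\max Y^i\in[m,m+1]$ for $i\in\cI$ and $\max Y^i\le1$ at the other marked points. By \eqref{eq:disint} and Definition~\ref{def:LF}, this event has mass equal to a positive constant times $\exp(-m\sum_{\cI}a_i)$. Let $\P_m$ be the normalized restriction. We must show that $\P_m(F_m)\ge c_1e^{-m|\cS|/b}$.

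For $j\in\cS$ fix an interval $I_j$ in arc $j$. Choose these intervals so that, for all $y_j\in I_j$, the balls $B_\rho(y_j)$ and $B_i$ are disjoint and lie in the unit disk. For $y\in I_j$ put
\[Y^y_t=h_{\rho e^{-t}}(y)-h_\rho(y)-Qt,\qquad\tau_y=\inf\{t:Y^y_t=m\},\qquad W_y=y+\rho e^{-\tau_y}W_0.\]
If $z\in W_y$, then $e^{\tau_y}\le\rho/\Im z$ and $|y-\Re z|\le\Im z$. By Fubini's theorem,
\[\int_{I_j}1_{\tau_y<\infty}\,e^{\tau_y}\,\frac{\cA_\psi(W_y)}A\,dy\le2\rho\le1.\]
Consequently
\begin{equation}\label{eq:root}
\P_m(F_m)\ge\int_{\prod_{\cS}I_j}\E_m\Big[1_{F_m}\prod_{j\in\cS}1_{\tau_{y_j}<\infty}\,e^{\tau_{y_j}}\frac{\cA_\psi(W_{y_j})}A\Big]\prod_{j\in\cS}dy_j.
\end{equation}

Fix the points $y_j$ and add them to \eqref{eq:psi} as marked points of weight $0$. The processes $Y^{y_j}$ have law $P^Q$. They are independent of each other and of the other components of the field. Since $b^{-2}-Qb^{-1}=-1$, the process $\exp(Y^y_t/b+t)$ is a martingale. Weighting by it changes the drift of $Y^y$ to $\frac1b-b\ge0$, under which $\tau_y$ is almost surely finite. Hence the expectation in \eqref{eq:root} equals
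\[e^{-m|\cS|/b}\ \widehat\E\Big[1_{F_m}\prod_{j\in\cS}\frac{\cA_\psi(W_{y_j})}A\Big].\]
Here $\widehat\P$ is a probability measure under which $Y^{y_j}$ has drift $\frac1b-b$ until $\tau_{y_j}$ and drift $-Q$ afterwards. The other components are unchanged.

Under $\widehat\P$ every radial process is of a type covered by Lemma~\ref{lem:radial}, with level at most $m+1$. Summing the upper bound of Lemma~\ref{lem:annulus} over annuli gives $\widehat\E[(e^{-bm}T)^\lambda]\le C$ for small $\lambda>0$. Now apply the lower bound of that lemma at the hitting times for the points of $\cI$ and for the $y_j$. It shows that
\[e^{\gamma m}/A,\qquad e^{\gamma m}/\cA_\psi(W_{y_j})\ \ (j\in\cS),\qquad e^{bm}/L_j\ \ (j\notin\cU)\]
are tight. For $j\in\cU$ the variable $1/L_j$ is tight, since arc $j$ contains a fixed interval away from all the balls. These bounds are uniform in $m$ and in the $y_j$.

So for small $\delta$, with $\widehat\P$-probability at least $\frac12$, the event $F_m$ holds and $\cA_\psi(W_{y_j})/A\ge\delta^2$ for all $j\in\cS$. Inserting this in \eqref{eq:root} completes the proof.
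\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The range of the weights}
\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Finiteness under \eqref{eq:cover} is contained in Propositions~\ref{prop:analytic} and \ref{prop:Q}. If $s>0$ and all weights are less than $Q$, the formula follows by differentiating Theorem~\ref{thm:ARSZ} or Proposition~\ref{prop:crit} in the $\mu_j$. By Proposition~\ref{prop:analytic}, $Z_n(\mu)$ extends holomorphically to a connected complex neighborhood of $D_n$. By Lemmas~\ref{lem:PT} and \ref{lem:Hos}, the derivative of the exact formula is meromorphic in the weights there. So the two agree on $D_n$. Proposition~\ref{prop:Q} gives the formula when some weights equal $Q$.

Conversely, suppose that \eqref{eq:cover} fails for $\cI$. Let $\cS$ be the set of uncovered arcs with $bn_j\ge\frac2\gamma$, and let $\cU$ consist of the other uncovered arcs. If $\cI=\cS=\emptyset$, then $s+b\sum_jn_j\le0$, and the integral defining $\Phi_s$ diverges at $c=-\infty$. Otherwise use Proposition~\ref{prop:lower}. On $F_m$ and for $c\in[-m,1-m)$, the integrand of $\Phi_s$ is at least a positive constant times $\exp(-m(s+b\sum_{\cU}n_j))$. These ranges of $c$ are disjoint for $m=1,2,\dots$, so
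\[Z_n(\mu)\ge c_2\sum_{m\ge1}\exp\Big(-m\Big(s+\sum_{i\in\cI}a_i+\sum_{j\in\cS\cup\cU}w_j\Big)\Big)=\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
In both settings the stated inequalities are \eqref{eq:cover} with every $w_j=\frac2\gamma$. If they hold, take $n_j\ge4/\gamma^2$. Then $Z_n(\mu)<\infty$, so the law is locally finite. For $\lambda>0$, a shift of the zero mode gives, for the masses of the Liouville field,
\[\int\prod_jL_j^{n_j}e^{-\lambda A-\sum_j\mu_jL_j}\,d\LF=\lambda^{-s/\gamma-\frac12\sum_jn_j}Z_n(\mu/\sqrt\lambda).\]
Uniqueness of Laplace transforms then determines the law.

If the inequality for $\cI$ fails, apply Proposition~\ref{prop:lower} with $\cU=\emptyset$. On each of the disjoint events $F_m\cap\{c\in[-m,1-m)\}$, the masses of $\psi+c$ lie in one compact set that does not depend on $m$. These events have infinite total mass.
\end{proof}

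\subsection{The range of the cosmological constants}
Landau's theorem \cite[Chapter II, Theorem 5b]{Wid41} states the following. If the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then it has no analytic continuation to a neighborhood of that real point.

\begin{proof}[Proof of Theorem~\ref{thm:H}]
If $s\le0$, the integral over the zero mode diverges at $-\infty$. Assume $s>0$, which means $a_1+a_2+a_3<Q$. Put $\kappa_j=Q-\frac{\beta_j}2$, and note that $\kappa_j\ge\frac Q2>\frac1\gamma$. By Theorem~\ref{thm:moments}, $H=\HPT$ when all $\mu_j>0$.

\smallskip\noindent\emph{Convergence.} Let $\Omega$ be the set of $\mu\in(-\mu_c,\infty)^3$ with $\Re\theta_j+\Re\theta_{j+1}<\kappa_j$ for all $j$. It is open and is preserved when any $\mu_j$ increases. Under \eqref{eq:mu-range}, all $\Gamma_b$ factors in the numerator of \eqref{eq:factor} have arguments of positive real part. Since $\HPT$ is even in each $\theta_j$, it is therefore a real analytic function of $\mu\in\Omega$, also where $\mu_j=\mu_c$.

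Fix $\mu\in\Omega$ and put $\mathbf1=(1,1,1)$. The function $t\mapsto H(\mu+t\mathbf1)$ is the Laplace transform of a positive measure. For large $t$ it equals $\HPT(\mu+t\mathbf1)$, which is real analytic on an interval $(-\eps,\infty)$. By Landau's theorem the two agree on this interval. If $\mu$ satisfies \eqref{eq:mu-range} with some $\mu_j=-\mu_c$, let $t\downarrow0$. Monotone convergence and the continuity of $\HPT$ in $\theta$ give $H=\HPT<\infty$.

\smallskip\noindent\emph{Divergence.} Suppose that $H(\mu)<\infty$ and that \eqref{eq:mu-range} fails. Increasing the $\mu_j$ keeps $H$ finite. By the cyclic symmetry of $\HPT$ there are two cases to consider.

First suppose that all $\mu_j\ge-\mu_c$ and $\Re\theta_2+\Re\theta_3\ge\kappa_2$. After increasing the $\mu_j$ we may assume $\theta_2+\theta_3=\kappa_2$, with $\theta_2,\theta_3\in(0,\frac1\gamma]$, and $\theta_1\in\ii(0,\infty)$. The residue \eqref{eq:residue} is then finite and nonzero, because $2\theta_2,2\theta_3\in(0,Q)$ and the other arguments of $S_b$ are not real. Since $\mu+t\mathbf1\in\Omega$ for $t>0$, we get $H(\mu+t\mathbf1)\to\infty$ as $t\downarrow0$. This is a contradiction.

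Now suppose that $\mu_2<-\mu_c$. Increase $\mu_1$ and $\mu_3$ so that $\theta_1$ and $\theta_3$ are distinct points of $\ii(0,\infty)$. Let $g(\theta_2)$ denote $\HPT$ as a meromorphic function of $\theta_2$. The integral $H$ is holomorphic in $\mu_2$ near $-\mu_c$, and it equals $g(\theta_2)$ for $\theta_2\in(0,\frac1\gamma)$. Since $\cos(\pi\gamma\theta_2)$ is symmetric about $\frac1\gamma$, it follows that $g(\theta_2)=g(\frac2\gamma-\theta_2)$ identically.

By \eqref{eq:residue}, $g$ has a pole at $\theta_2=\kappa_2-\theta_3$, as no argument of $S_b$ is real there. Consider the reflected point $\theta_2=\frac2\gamma-\kappa_2+\theta_3$. Among the arguments in \eqref{eq:factor} that involve $\theta_2$, the only real ones are $\frac2\gamma$ and $2\kappa_2-\frac2\gamma$. Both are positive, so $g$ is regular at this point. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
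As before we may assume $s>0$, and $G=\GH$ for $\mu>0$. Put $\kappa=Q-\frac\beta2$. By Lemma~\ref{lem:Hos}, $\GH$ is even and holomorphic in the strip $2|\Re\theta|<\kappa$. Landau's theorem and monotone convergence give $G=\GH$ in the stated range.

If $\kappa\le\frac2\gamma$, then \eqref{eq:positive} shows that $\GH\to\infty$ as $\theta\uparrow\frac\kappa2$. By monotonicity $G=\infty$ for all $\mu\le\mu_c\cos(\pi\gamma\kappa/2)$, as required. If $\kappa>\frac2\gamma$, then \eqref{eq:positive} shows that $\partial_\theta\GH>0$ at $\theta=\frac1\gamma$, where $d\mu/d\theta$ vanishes. So $\partial_\mu G$ is unbounded as $\mu\downarrow-\mu_c$, and $G$ cannot be finite at any $\mu<-\mu_c$.
\end{proof}

\appendix
\section{Background on special functions}\label{sec:special}
We use the following standard facts; see \cite[Appendix A]{ARSZ23} and \cite[Appendix A]{Rui99}. Let $\mathbb L=b\N+b^{-1}\N$. The function $1/\Gamma_b$ is entire and jointly continuous in $b$ and its argument. It is positive on $(0,\infty)$ and vanishes exactly on $-\mathbb L$. Its zeros are simple when $b^2$ is irrational. We have $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$ and $S_b(z)\sim1/(2\pi z)$ as $z\to0$. Finally, for real $x$ and $y$,
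\begin{equation}\label{eq:asymp}
|S_b(x+\ii y)|\asymp e^{\pi|y|(x-Q/2)}\qquad(|y|\to\infty),
\end{equation}
locally uniformly in $x$ and $b$.

The pole structure in the next lemma is known; see \cite{Rui99,Ebe23}. We give a proof because we need the multiplicities at rational $b^2$ and the continuity in $b$. In the statements about continuity, $\Lambda$ is treated as an independent positive parameter.

\begin{lemma}\label{lem:PT}
Let $\kappa_j=Q-\frac{\beta_j}2$. There is a function $E$, entire in $(\beta,\theta)\in\C^6$ and jointly continuous in $(b,\beta,\theta)$, such that
\begin{equation}\label{eq:factor}
\HPT=\Lambda^{-s/\gamma}E\cdot\Gamma_b\Big(\frac{Q\pm a_1\pm a_2\pm a_3}2\Big)\prod_{j=1}^3\frac{\Gamma_b(\kappa_j\pm\theta_j\pm\theta_{j+1})}{\Gamma_b(a_j)}.
\end{equation}
For $\gamma\in(0,2]$ the function $\HPT$ is even in each $\theta_j$ and invariant under cyclic permutations of the indices. On the hyperplane $\theta_2+\theta_3=\kappa_2$, the function $(\kappa_2-\theta_2-\theta_3)\HPT$ equals
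\begin{equation}\label{eq:residue}
\frac{\Lambda^{-s/\gamma}\Gamma_b(\frac{Q+a_2\pm a_1\pm a_3}2)}{\Gamma_b(Q)\prod_j\Gamma_b(a_j)}\,S_b(2\theta_2)S_b(2\theta_3)S_b(\kappa_1-\theta_2\pm\theta_1)S_b(\kappa_3-\theta_3\pm\theta_1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal J(u,v)$ be the integral in \eqref{eq:PT}. Regard $(u,v)$ as a free point of $\C^8$ with $\Re\sum_k(Q+v_k-u_k)>0$; in \eqref{eq:PT} this sum is $2Q$. By \eqref{eq:asymp}, $\mathcal J$ is holomorphic, and jointly continuous with $b$, off the hyperplanes $u_k-v_l\in-\mathbb L$.

Suppose $b^2$ is irrational. At a generic point of one of the hyperplanes, finitely many pairs of simple poles pinch the contour. Moving the contour across one pole of each pair shows that $\mathcal J$ has at most a simple pole there. Hence
\[E_0=\mathcal J\Big/\prod_{k,l}\Gamma_b(u_k-v_l)\]
is holomorphic outside a set of codimension two, and therefore everywhere.

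Given any $b$ and $(u,v)$, choose a small circle centered at $(u,v)$, in a complex line, that avoids the hyperplanes. The mean of $E_0$ over translates of this circle is holomorphic in the center and jointly continuous with $b$. It equals $E_0$ when $b^2$ is irrational. By continuity it equals $E_0$ off the hyperplanes for every $b$. So $E_0$ is holomorphic and jointly continuous in all cases.

For the values in \eqref{eq:PT}, the sixteen differences $u_k-v_l$ are
\begin{gather*}
\tfrac12(Q-a_2\pm a_1\pm a_3),\qquad\kappa_2\pm\theta_2\pm\theta_3,\qquad\kappa_1+\theta_1\pm\theta_2,\qquad\kappa_3-\theta_1\pm\theta_3,\\
\tfrac{\beta_1}2+\theta_1\pm\theta_2,\qquad\tfrac{\beta_3}2-\theta_1\pm\theta_3.
\end{gather*}
Applying $\Gamma_b(z)/S_b(z)=\Gamma_b(Q-z)$ to the last four gives \eqref{eq:factor} with $E=2\pi E_0/\Gamma_b(Q)$.

For $\gamma<2$ the symmetries follow from Theorem~\ref{thm:ARSZ} by analytic continuation. Indeed $H$ depends on $\theta_j$ only through $\mu_j$, and it is cyclically invariant by M\"obius covariance. For $\gamma=2$ they follow by continuity in $b$.

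As $u_2-v_3=\kappa_2-\theta_2-\theta_3\to0$, the poles $r=-u_2$ and $r=-v_3$ pinch the contour. At a generic point of the hyperplane the residue theorem gives
\[2\pi(u_2-v_3)\mathcal J\longrightarrow\prod_{k\ne2}S_b(u_k-\theta_3)\prod_{l\ne3}S_b(\theta_3-v_l).\]
The six arguments on the right are
\[2\theta_2,\quad\kappa_3-\theta_1-\theta_3,\quad\tfrac{\beta_3}2-\theta_1-\theta_3,\quad\tfrac{\beta_1}2+\theta_1-\theta_2,\quad\kappa_1+\theta_1-\theta_2,\quad2\theta_3.\]
Substituting in \eqref{eq:PT} and using $1/S_b(z)=S_b(Q-z)$ gives \eqref{eq:residue}.
\end{proof}

\begin{lemma}\label{lem:Hos}
On the domain $2|\Re\theta|<Q-\frac12\Re\beta$, the function $\GH$ is meromorphic and even in $\theta$. Its poles lie on hyperplanes that do not involve $\theta$. For real $\alpha,\beta\le Q$ with $s>0$,
\begin{equation}\label{eq:positive}
\GH=\int_\R\cosh(4\pi\theta y)k(y)\,dy,
\end{equation}
where $k$ is positive, does not depend on $\theta$, and satisfies $k(y)\asymp e^{-2\pi(Q-\beta/2)|y|}$. For real $\alpha,\beta<Q$ with $s>0$, the function $\Lambda^{s/\gamma}\GH$ is jointly continuous in $(b,\theta)$.
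\end{lemma}
\begin{proof}
By \eqref{eq:asymp}, the integrand of \eqref{eq:Hos} at $r=\ii y$ has modulus comparable to $e^{4\pi y\Re\theta-2\pi(Q-\Re\beta/2)|y|}$ for large $|y|$. The contour is pinched only on hyperplanes in $(\alpha,\beta)$, which gives the meromorphy. Evenness follows from $r\mapsto-r$.

If $\alpha,\beta\le Q$ and $s>0$, then $0<\frac\beta2<\alpha$. So the prefactor in \eqref{eq:Hos} is positive, with our convention for weights equal to $Q$. Both $\frac s2$ and $\frac{Q-\alpha}2+\frac\beta4$ lie in $(0,Q)$, so the contour can be taken to be $\ii\R$. This gives \eqref{eq:positive}, with $k(y)$ a positive multiple of $|S_b(\frac s2+\ii y)S_b(\frac{Q-\alpha}2+\frac\beta4+\ii y)|^2$. Continuity follows from \eqref{eq:asymp} and dominated convergence.
\end{proof}

\end{document}
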